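\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\vp}{\varphi}
\newcommand{\dl}{\partial_\lambda}
\newcommand{\Dh}{D_t^{1/2}}
\newcommand{\NT}{\tilde N_\ast}
\newcommand{\tn}[1]{|||#1|||}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Parabolic layer potentials on time-varying graphs]{Boundedness of parabolic single layer potentials with complex coefficients: the exact class of graphs and the exact range of exponents}
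\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cH=\partial_t-\dv A\nabla$ in $\R^{n+2}$, where $A$ is complex, bounded, measurable, uniformly elliptic and independent of one spatial coordinate $\lambda$. Let $\Sigma$ be the graph $\lambda=\vp(x,t)$ of a Lip$(1,1/2)$ function. For $1<p<\infty$ we prove that the spatial gradient and the half-order time derivative of the single layer potential on $\Sigma$ are both bounded on $L^p$ if and only if $\vp$ is regular and $p_-<p<q_+$. The exponents $p_-<2<q_+$ are determined by the interior integrability of solutions. Under these conditions we also obtain square function and non-tangential maximal function estimates. Finally, the $L^2$ square function estimate is by itself equivalent to the regularity of $\vp$. The coefficients may depend on time, and no De Giorgi--Moser--Nash estimates are assumed.

\medskip\noindent
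2020 \emph{Mathematics Subject Classification:} 35K20, 31B10, 42B37.

\noindent\emph{Keywords and phrases:} parabolic operator, complex coefficients, layer potentials, time-varying domain.
\end{abstract}
\maketitle

\section{Introduction and statement of main results}

This paper concerns the single layer potentials of the operator
\[
\cH=\partial_t-\dv A\nabla,\qquad \nabla=(\nabla_x,\dl),
\]
in $\R^{n+2}=\{(x,t,\lambda)\in\R^n\times\R\times\R\}$, $n\ge1$. Throughout, $A$ is a measurable complex $(n+1)\times(n+1)$ matrix such that
\begin{equation}\label{ell}
A=A(x,t),\qquad \re A\xi\cdot\bar\xi\ge\Lambda^{-1}|\xi|^2,\qquad |A\xi|\le\Lambda|\xi|\qquad(\xi\in\C^{n+1}).
\end{equation}

Castro, Nystr\"om and Sande \cite{CNS} treated the boundary $\lambda=0$, for time-independent $A$ and under De Giorgi--Moser--Nash estimates. Their main theorem gives $L^2$ bounds for the gradient and the half-order time derivative of the single layer potential $\cS_\lambda$, and for their non-tangential maximal functions. It has two hypotheses, which they verify for real symmetric $A$: a uniform bound for $\dl\cS_\lambda$ and a square function bound for $\dl^2\cS_\lambda$.

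Auscher, Egert and Nystr\"om \cite{AEN} later established the $L^2$ theory in the half-space under \eqref{ell} alone. They singled out two open problems: time-dependent boundaries $\lambda=\vp(x,t)$, and data in other spaces. For the boundedness of the single layer potential on $L^p$, $1<p<\infty$, we settle the two problems together. Our conditions are necessary and sufficient for each individual $A$.

\subsection{Notation}
We write $z=(x,t)$, $\|z\|=\max(|x|_\infty,|t|^{1/2})$ and $d=n+2$. The cube $Q=Q_r(z)=\{z':\|z'-z\|<r\}$ has center $z_Q=z$ and size $l(Q)=r$. In $\R^{n+2}$ we use the cubes $\tilde Q_r(z,\lambda)=Q_r(z)\times(\lambda-r,\lambda+r)$. Vectors are split as $\xi=(\xi_\parallel,\xi_\perp)\in\C^n\times\C$, and $A$ is split accordingly. We often write $U'=\dl U$. The parabolic maximal operator is $M$, and $M_sg=(M|g|^s)^{1/s}$.

The operators $\Dh$, $H_t$ and $\D$ have the symbols $|\tau|^{1/2}$, $i\operatorname{sgn}\tau$ and $(|\xi|^4+\tau^2)^{1/4}$. By the Marcinkiewicz multiplier theorem, for $1<p<\infty$,
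\begin{equation}\label{mult}
\|\D g\|_p\approx\|\nabla_xg\|_p+\|\Dh g\|_p\approx\|\nabla_xg\|_p+\|\D^{-1}\partial_tg\|_p .
\end{equation}
For a function $F(z,\mu)$, $\mu\neq0$, we put
\[
\tn F_p=\Big\|\Big(\int_\R|F(\cdot,\mu)|^2\frac{d\mu}{|\mu|}\Big)^{1/2}\Big\|_p .
\]

\subsection{Graphs and non-tangential maximal functions}
Throughout, $\vp:\R^{n+1}\to\R$ is Lip$(1,1/2)$, that is, $|\vp(z)-\vp(z')|\le L\|z-z'\|$, and $\Sigma$ is its graph. With $\Delta_hg(x,t)=g(x,t+h)-g(x,t)$, let
\[
B_r(z)=\int_{|h|<r^2}|\Delta_h\vp(z)|^2\frac{dh}{h^2},\qquad K=\sup_Q\fint_QB_{l(Q)} .
\]
We call $\vp$ \emph{regular} if $K<\infty$. This is equivalent to the Lewis--Murray condition that $\Dh\vp$ lie in parabolic BMO, see \cite{HL,DDH}. For a function $U$ on $\R^{n+2}$ we write
\[
U_\mu(z)=U(z,\vp(z)+\mu).
\]
The maximal functions take both sides of $\Sigma$ into account:
\begin{gather*}
N_\ast F(z_0)=\sup_{\|z-z_0\|<|\mu|}|F(z,\mu)|,\\
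\NT F(z_0)=\sup_{\|z-z_0\|<|\mu|}\Big(\fint_{Q_{|\mu|}(z)}\fint_{|\nu-\mu|<|\mu|/2}|F(z',\nu)|^2\,d\nu\,dz'\Big)^{1/2}.
\end{gather*}
By $\NT(U)$ we mean $\NT$ of the function $(z,\mu)\mapsto U_\mu(z)$.

\subsection{Single layer potentials}
Let $\E$ be the completion of $C_0^\infty(\R^{n+2})$ in the norm $\|\nabla u\|_2+\|\Dh u\|_2$. It embeds in $L^{2^*}$, where $2^*=2(d+1)/(d-1)$. By Kaplan's argument \cite{K}, see also \cite{AEN}, $\cH:\E\to\E^*$ is an isomorphism, and $\re\langle\cH u,u\rangle\ge\Lambda^{-1}\|\nabla u\|_2^2$. For $s=2d/(d-1)$, the inequality $|u_\mu|^s\le s\int|u|^{s-1}|u'|\,d\lambda$ gives $\|u_\mu\|_s\le c\|u\|_\E$. So for $f$ in the space $L_c^\infty$ of bounded functions of compact support we may define
\[
\langle f\delta_\Sigma,\psi\rangle=\int f\,\overline{\psi_0}\,dz,\qquad \cS f=\cH^{-1}(f\delta_\Sigma),\qquad \cS_\mu f=(\cS f)_\mu .
\]
In the setting of \cite{CNS} this is the integral of $f$ against the fundamental solution. On functions of $(z,\mu)$ we let $\nabla=(\nabla_x,\partial_\mu)$. Then $|\nabla(U_\mu)|\approx|(\nabla U)_\mu|$.

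\subsection{Statement of main results}
Let $q_+=q_+(\cH)$ and $p_+(\cH)$ be the suprema of the exponents $q$ and $s$ for which, respectively,
\begin{equation}\label{rh}
\Big(\fint_{\tilde Q}|\nabla U|^q\Big)^{\frac1q}\le C\Big(\fint_{2\tilde Q}|\nabla U|^2\Big)^{\frac12},\qquad
\Big(\fint_{\tilde Q}|U|^s\Big)^{\frac1s}\le C\Big(\fint_{2\tilde Q}|U|^2\Big)^{\frac12}
\end{equation}
hold uniformly for all cubes $\tilde Q$ and all weak solutions of $\cH U=0$ in $2\tilde Q$. Let $p_-$ be the H\"older conjugate of $p_+(\cH^*)$. The Meyers estimate \cite{GS} and the Sobolev inequality give $p_-<2<q_+$, with bounds depending only on $n$ and $\Lambda$.

\begin{theorem}\label{th1}
Assume \eqref{ell}, let $\vp$ be regular and let $p_-<p<q_+$. Then, for $f\in L^\infty_c$,
\begin{align*}
(i)&\quad\sup_{\mu\ne0}\big(\|\partial_\mu\cS_\mu f\|_p+\|\D\cS_\mu f\|_p\big)\le c\|f\|_p,\\
(ii)&\quad\tn{\mu\nabla\partial_\mu\cS_\mu f}_p\le c\|f\|_p,\\
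(iii)&\quad\|\NT(\nabla\cS_\mu f)\|_p+\|\NT(H_t\Dh\cS_\mu f)\|_p\le c\|f\|_p .
\end{align*}
For $p=2$ the constant depends only on $n,\Lambda,L,K$. In general it also depends on $p$ and on the exponents and constants in \eqref{rh} for $\cH$ and $\cH^*$.
\end{theorem}

\begin{theorem}\label{th2}
Assume \eqref{ell}, let $\vp$ be Lip$(1,1/2)$ and let $1<p<\infty$.
\begin{enumerate}
\item[(a)] If $\sup_{\mu\ne0}\|\nabla\cS_\mu f\|_p\le C\|f\|_p$ for all $f\in L_c^\infty$, then $p_-<p<q_+$.
\item[(b)] If $\sup_{\mu\ne0}\|\Dh\cS_\mu f\|_p\le C\|f\|_p$ for all $f\in L_c^\infty$, then $\vp$ is regular.
\end{enumerate}
Hence the estimate in Theorem \ref{th1} $(i)$ holds if and only if $\vp$ is regular and $p_-<p<q_+$.
\end{theorem}

The square function hypothesis of \cite{CNS} turns out to be a condition on the boundary only.

\begin{theorem}\label{th3}
Assume \eqref{ell} and let $\vp$ be Lip$(1,1/2)$. There is a constant $C$ with $\tn{\mu\partial_\mu^2\cS_\mu f}_2\le C\|f\|_2$ for all $f\in L_c^\infty$ if and only if $\vp$ is regular.
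\end{theorem}

\begin{remark}
Suppose that solutions for $\cH$ and $\cH^*$ satisfy Moser's local bound, as they do for real $A$. Then $p_-=1$, and $(iii)$ also controls $N_\ast(\partial_\mu\cS_\mu f)$. All conclusions of the main theorem of \cite{CNS} therefore hold for $1<p<2+\epsilon$, on every regular graph, for time-dependent coefficients, and without its two hypotheses.

We do not treat $p=1$ or the invertibility of layer potentials. Nor do we decide whether the gradient bound in Theorem \ref{th2} (a) already forces $\vp$ to be regular.
\end{remark}

The closest earlier results are the following. The case $\vp=0$, $p=2$ of Theorem \ref{th1} is in \cite{AEN}, and we use it. It does not apply directly to a moving graph, since flattening $\Sigma$ creates the drift $\partial_t\vp\,\dl$, whose coefficient is only a distribution. If $\vp=0$ and $A$ is block diagonal with $A_{\perp\perp}=1$, then $2\D\cS_0$ is a parabolic Riesz transform. Baadi, Egert and Kosmala \cite{BEK} found its maximal open range of exponents below $2$, in terms of resolvent bounds. For the heat equation, where $(p_-,q_+)=(1,\infty)$, layer potentials on regular graphs were treated by Lewis and Murray \cite{LM}, Hofmann \cite{H}, and Hofmann and Lewis \cite{HL}. For elliptic operators see \cite{AAAHK,R} in $L^2$ and \cite{HMM,AS} in $L^p$.

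In the converse direction, regularity of $\vp$ is known to follow from $L^p$ solvability of the Dirichlet problem for the heat equation, and from the boundedness of a large class of singular integrals, see \cite{BHMN}. Variable coefficients with a Carleson condition are treated in \cite{BFHH}. Hoffman \cite{Hf} deduced regularity from the boundedness of the parabolic Riesz transform on graphs with small Lipschitz constant.

\subsection{Proofs and organization of the paper}
Section \ref{s2} contains preliminaries and Section \ref{s3} contains off-diagonal estimates. In Section \ref{s4} we prove the square function estimates. Following an idea from the theory of uniform rectifiability \cite{DS}, we compare $\Sigma$ with a hyperplane at each location and scale. The errors are summed by a weighted variant of Dorronsoro's estimate \cite{Do}. For rough $A$ the hyperplanes themselves contribute, and their slopes vary. We control all slopes at once by using the holomorphic dependence of layer potentials on the coefficients, a property known from \cite{AAAHK,R}. The use of many $\lambda$-derivatives to gain decay goes back to \cite{AAAHK}.

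In Section \ref{s5} a Green formula converts square function bounds into uniform and maximal bounds. Section \ref{s6} treats the half-order time derivative, without using off-diagonal estimates for non-local operators. Theorem \ref{th1} is assembled in Section \ref{s7}. Theorems \ref{th2} and \ref{th3} are proved in Section \ref{s8}.

\section{Preliminaries}\label{s2}

The substitution $\lambda\mapsto\epsilon\lambda$ multiplies $\vp$ by $\epsilon$. It preserves $p_-$ and $q_+$, and it preserves \eqref{ell} and our estimates up to constants. We may therefore assume that
\[
L\le10^{-3}.
\]
Parabolic dilations preserve all constants. Time reversal turns $\cH^*$ into an operator of our class, and reflection in $\lambda$ exchanges the two sides of $\Sigma$. So we usually write the arguments only for $\cH$ and $\mu>0$. We let $\zeta_Q$ be a standard cut-off function, equal to $1$ on $2Q$ and supported in $3Q$.

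\subsection{Weak solutions and energy estimates}
If $\cH U=0$ near the support of a smooth function $\chi$, then
\begin{equation}\label{cut}
\cH(\chi U)=U\partial_t\chi-A\nabla U\cdot\nabla\chi-\dv(UA\nabla\chi).
\end{equation}
If $V,\nabla V,h_0,h_1\in L^2$ and $\cH V=h_0+\dv h_1$, then Plancherel's theorem gives $V\in\E$ and
\begin{equation}\label{half}
\|\Dh V\|_2^2\lesssim\|h_0\|_2\|V\|_2+(\|h_1\|_2+\|\nabla V\|_2)\|\nabla V\|_2 .
\end{equation}

\begin{lemma}\label{int}
Let $\tilde Q=Q\times I$ have size $r$ and let $\cH U=0$ in $2\tilde Q$. Then each $\dl^jU$ is a local weak solution. For $j\ge0$, $2\le q<q_+$ and $2\le s<p_+(\cH)$,
\begin{gather*}
\Big(\fint_Q\sup_I|r^j\nabla\dl^jU|^q\Big)^{1/q}\lesssim\fint_{\frac32\tilde Q}|\nabla U|\lesssim\frac1r\fint_{2\tilde Q}|U|,\\
\Big(\fint_Q\sup_I|r^j\dl^jU|^s\Big)^{1/s}\lesssim\fint_{2\tilde Q}|U|,\qquad
\inf_{c\in\C}\Big(\fint_Q\sup_I|U-c|^2\Big)^{1/2}\lesssim r\fint_{2\tilde Q}|\nabla U| .
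\end{gather*}
\end{lemma}

\begin{proof}
Difference quotients in $\lambda$ are solutions. By Caccioppoli's inequality so is $\dl^jU$, and each derivative costs a factor $r^{-1}$ in $L^2$ on a slightly smaller cube. Apply \eqref{rh} to these solutions and use the one-dimensional Sobolev inequality in $\lambda$. For the last estimate use also the Poincar\'e inequality for solutions \cite{GS}. The $L^2$ averages on the right are lowered to $L^1$ averages by the usual self-improvement of reverse H\"older inequalities.
\end{proof}

By covering, the lemma applies to any region of diameter about $r$ at distance about $r$ from the boundary of a region where $\cH U=0$. For $u=\cS f$ it gives
\begin{equation}\label{decay}
\|(\nabla\dl^ju)_\mu\|_2\lesssim|\mu|^{-j-1/2}\|\nabla u\|_2 .
\end{equation}
We use the Whitney boxes and averages
\[
W(z,\mu)=Q_{|\mu|}(z)\times\Big\{\lambda:\frac14<\frac{\lambda-\vp(z)}\mu<4\Big\},\qquad [U](z,\mu)=\Big(\fint_{W(z,\mu)}|U|^2\Big)^{1/2}.
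\]

\subsection{Littlewood--Paley theory}
Fix $0\le\Phi\in C_0^\infty(Q_{1/2}(0))$, even in each variable and with integral $1$. Let $\Phi_\mu$ be convolution with its normalized parabolic dilate at scale $|\mu|$. Put $P_\mu=\Phi_\mu^2$ and $\Psi_\mu=-\mu\partial_\mu\Phi_\mu$. By $\cQ_\mu$ we denote any convolution operator obtained in the same way from a $C_0^\infty$ kernel of mean zero. The kernel of $\Psi_1$ is $\sum_j\partial_j(x_j\Phi)+2\partial_t(t\Phi)$. Hence $-\mu\partial_\mu P_\mu=2\Phi_\mu\Psi_\mu$ is a finite sum of products of two operators $\cQ_\mu$. For $1<p<\infty$ we have the classical bounds
\begin{equation}\label{lp}
\tn{\cQ_\mu g}_p\lesssim\|g\|_p,\qquad\tn{\mu^{-1}\Psi_\mu g}_p\lesssim\|\D g\|_p .
\end{equation}
If $1\le s<\min(p,2)$ and $\epsilon>0$, then Schur's lemma and the Fefferman--Stein inequality give
\begin{equation}\label{fs}
\Big|\Big|\Big|\int_0^\infty\min\Big(\frac\mu\nu,\frac\nu\mu\Big)^\epsilon M_sF(\cdot,\nu)\frac{d\nu}\nu\Big|\Big|\Big|_p\lesssim\tn{M_sF}_p\lesssim\tn F_p .
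\end{equation}
Let
\[
\cA F(z)^2=\int_0^\infty\!\!\fint_{Q_\mu(z)}|F|^2\frac{dz'd\mu}\mu,\qquad
\cC F(z)^2=\sup_{Q\ni z}\int_0^{l(Q)}\!\!\fint_Q|F|^2\frac{dz'd\mu}\mu .
\]
We use two tent space inequalities \cite{CMS,CV}:
\begin{equation}\label{tent}
\iint|FH|\frac{dzd\mu}\mu\lesssim\int\cA F\,\cC H\,dz,\qquad\|\cA(FH)\|_p\lesssim\|N_\ast F\|_p\|\cC H\|_\infty .
\end{equation}
Call $\gamma\ge0$ a \emph{Carleson function} if $\gamma(z,\mu)^2\le\fint_{Q_{2\mu}(z)}|H(\cdot,\mu)|^2$ for some $H$ with $\|\cC H\|_\infty\lesssim1$. For such $\gamma$, \eqref{tent} and a change of aperture give
\begin{equation}\label{carl}
\tn{F\gamma}_p\lesssim\|N_\ast F\|_p,\qquad1<p<\infty .
\end{equation}

\begin{lemma}\label{conv}
Let $\cH U=0$ above $\Sigma$, and let $j\ge1$, $i\ge0$.
\begin{enumerate}
\item[(a)] If $1<p<\infty$, then $\tn{\mu^j[\nabla U]}_p+\|\cA(\mu^j[\nabla U])\|_p\lesssim\tn{\mu^j(\nabla U)_\mu}_p$.
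\item[(b)] If $1<p<q_+$, then
$\tn{\mu^{j+i}(\nabla\dl^iU)_\mu}_p\lesssim\min\big(\tn{\mu^j[\nabla U]}_p,\tn{\mu^{j-1}[U]}_p\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\|z'-z\|<\mu$, Lemma \ref{int} bounds $\mu^j[\nabla U](z',\mu)$ by a multiple of $\int_{\mu/10}^{10\mu}M(\nu^j(\nabla U)_\nu)(z)\,d\nu/\nu$. So (a) follows from \eqref{fs}.

For (b), let $F$ be the function on the left and choose $\max(p,2)<q<q_+$. By Lemma \ref{int}, $F^\sharp(z,\mu)=(\fint_{Q_{\mu/2}(z)}|F(\cdot,\mu)|^q)^{1/q}$ is dominated by both functions on the right. By Fubini's theorem and H\"older's inequality,
\[
\iint|FH|\frac{dzd\mu}\mu\le\iint F^\sharp M_{q'}H\frac{dzd\mu}\mu\lesssim\tn{F^\sharp}_p\tn H_{p'},
\]
where \eqref{fs} applies because $q'<\min(p',2)$.
\end{proof}

\subsection{Regular graphs}
Put $\vp^\mu=\Phi_\mu\vp$ and
\[
\beta(z,\mu)=\sup_{Q_\mu(z)}\big(|\partial_\mu\vp^\mu|+\mu|\nabla_x^2\vp^\mu|+\mu|\partial_t\vp^\mu|\big).
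\]

\begin{lemma}\label{reg}
\textup{(a)} $\vp$ is regular if and only if $\|\D(\zeta_Q(\vp-\vp(z_Q)))\|_2^2\lesssim|Q|$ for all $Q$.

\textup{(b)} If $\vp$ is regular, then $\beta$ is a Carleson function.

\textup{(c)} Suppose that $|\{z\in Q:B_{l(Q)}(z)\le C_0\}|\ge c_0|Q|$ for all $Q$, with $c_0>0$. Then $\fint_QB_{l(Q)}^s\lesssim1$ for every $s<\infty$. In particular $\vp$ is regular. Conversely, every regular $\vp$ satisfies the hypothesis.
\end{lemma}

\begin{proof}
(a) Use $\|\Dh g\|_2^2=c\iint|\Delta_hg|^2h^{-2}dh\,dz$. The range $|h|\ge l(Q)^2$, the terms containing $\Delta_h\zeta_Q$, and the spatial gradient all contribute $O(|Q|)$.

(b) The three functions in $\beta$ and their scaled derivatives have the form $\mu^{-1}\cQ_\mu\vp$, where the symbol of $\cQ_1$ is $O(|\xi|^2+|\tau|)$. By the Sobolev inequality, $\beta^2\lesssim\fint_{Q_{2\mu}(z)}H^2$, where $H$ is a finite sum of the moduli of such functions. On $Q\times(0,l(Q))$ we may replace $\vp$ in $H$ by $\zeta_Q(\vp-\vp(z_Q))$. Now use Plancherel's theorem and (a).

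(c) This is the John--Nirenberg--Str\"omberg argument. For a dyadic subcube $R$ of $Q$ let $B^R$ be the part of $B_{l(Q)}$ with $|h|\ge l(R)^2$. Its oscillation on $R$ is at most a multiple of $\int_{|h|\ge l(R)^2}l(R)|h|^{-3/2}dh\approx1$. It changes by $O(1)$ when $R$ is replaced by its parent. The maximal cubes $R$ with $\inf_RB^R>C_0$ have total measure at most $(1-c_0)|Q|$. We have $B^R\le C_1$ on each of them, and $B_{l(Q)}\le C_1$ outside their union. By iteration, $|\{z\in Q:B_{l(Q)}>jC_1\}|\le(1-c_0)^j|Q|$. The converse is Chebyshev's inequality.
\end{proof}

\section{Off-diagonal estimates for layer potentials}\label{s3}

Regularity of $\vp$ is not used in this section. For $G\in L^2(\R^{n+1},\C^{n+1})$ we need the potential $\cD G=\cH^{-1}\dv(G\delta_\Sigma)$. To define it, put
\[
w^\kappa=\cH^{-1}\dv\big(G(z)\kappa(\lambda-\vp(z))\big)\in\E,\qquad\kappa\in L^2(\R).
\]
Write $\delta_0=\kappa_0+\kappa_1'$, with $\kappa_0,\kappa_1\in L^2(\R)$ supported in a small interval around $0$. Set $\cD G=w^{\kappa_0}+\dl w^{\kappa_1}$. The convolution of $\cD G$ in $\lambda$ with $\kappa\in C_0^\infty(\R)$ equals $w^\kappa$. So $\cD G$ is independent of the choices, and it is a weak solution off the support of $G\delta_\Sigma$. Moreover $\cD(fe_{n+1})=(\cS f)'$. We define $\cD^*$ in the same way from $\cH^*$.

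Let $U\in\E$ and $\cH^*U=h_0+\dv h_1$, where $h_0,h_1\in L^2$ are supported at positive distance from the support of $G\delta_\Sigma$. If $j\ge1$, or if $j=0$ and $h_0$ has compact support, then
\begin{equation}\label{dual}
\langle\cH^*U,\dl^j\cD G\rangle=(-1)^{j+1}\int(\nabla\dl^jU)_0\cdot\bar G\,dz .
\end{equation}
Indeed, after mollification in $\lambda$ this is the definition of $w^\kappa$, and Lemma \ref{int} permits the passage to the limit. Exchanging $\cH$ and $\cH^*$, and taking for $U$ a translate of $\cS f$, we get
\begin{equation}\label{dual2}
\int(\nabla\dl^j\cS f)_\mu\cdot\bar G\,dz=(-1)^{j+1}\int f\,\overline{(\dl^j\cD^*G)_{-\mu}}\,dz,\qquad\mu\ne0 .
\end{equation}

From now on $k=3d$, and
\[
\theta G=|\mu|^k[\dl^k\cD G],\qquad\theta^*G=|\mu|^k[\dl^k\cD^*G].
\]
Given $(z_0,\mu)$ we write $Q^j=Q_{2^j\mu}(z_0)$ and
\[
\ell(z)=\vp^\mu(z_0)+\nabla_x\vp^\mu(z_0)\cdot(x-x_0).
\]
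Let $\cD^\ell$ be the potential formed with $\ell$ in place of $\vp$.

\begin{lemma}\label{off}
Fix $s<2$ with $s'<q_+(\cH^*)$, and fix $\sigma\in(p_-,2)$. There is $\epsilon>0$ such that
\begin{align*}
(i)&\quad\theta G(z_0,\mu)\lesssim\sum_{j\ge0}2^{-2dj}\Big(\fint_{Q^j}|G|^s\Big)^{1/s},\\
(ii)&\quad\mu^k[\dl^k(\cD G-\cD^\ell G)](z_0,\mu)\lesssim\sum_{j\ge0}2^{-2dj}\Big(\fint_{Q^j}\Big|\frac{\vp-\ell}\mu\,G\Big|^s\Big)^{1/s},\\
(iii)&\quad\theta(e_{n+1}\cQ_\nu g)(z_0,\mu)\lesssim(\nu/\mu)^\epsilon M_\sigma g(z_0),\qquad0<\nu\le\mu .
\end{align*}
\end{lemma}

\begin{proof}
By scaling let $\mu=1$. Let $h$ be a unit vector of $L^2(W(z_0,1))$ and put $U=(\cH^*)^{-1}h$. Then $\|\nabla U\|_2\lesssim1$. The graphs of $\vp$ and $\ell$ lie in
\[
\cK=\{(z,\lambda):|\lambda-\vp(z_0)|\le(1+\|z-z_0\|)/100\}.
\]
Each $(z,\lambda)\in\cK$ has distance at least $c(1+\|z-z_0\|)$ from $W(z_0,1)$. Let $C_0=Q^0$ and $C_j=Q^j\setminus Q^{j-1}$. We apply Lemma \ref{int} for $\cH^*$ at scale $2^j$. For $i=0,1$ and $2\le s_1<p_+(\cH^*)$ it gives
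\begin{equation}\label{far}
\Big(\fint_{C_j}\sup_\lambda|\nabla\dl^{k+i}U|^{s'}\Big)^{1/s'}+\Big(\fint_{C_j}\sup_\lambda|\dl^{k+1}U|^{s_1}\Big)^{1/s_1}\lesssim2^{-jk},
\end{equation}
the suprema being over $(z,\lambda)\in\cK$. Since $|C_j|\approx2^{dj}$, $(i)$ follows from \eqref{dual} and H\"older's inequality. So does $(ii)$, because
\[
|\nabla\dl^kU(z,\vp(z))-\nabla\dl^kU(z,\ell(z))|\le|\vp(z)-\ell(z)|\sup_\lambda|\nabla\dl^{k+1}U(z,\lambda)| .
\]

For $(iii)$ we must estimate $\int\bar g\,\cQ_\nu^*V$, where $V=(\dl^{k+1}U)_0$. By \eqref{far}, the $L^{s_1}$ average of $\cQ_\nu^*V$ over $C_j$ is $O(2^{-jk})$. Its $L^2$ average is $O(\nu2^{-jk})$. To see this we may assume that $\nu$ is small. We then apply the last estimate of Lemma \ref{int} to $\dl^{k+1}U$ on cubes of size about $\nu$ centered on $\Sigma$, and use $\cQ_\nu^*1=0$ and \eqref{far} with $i=1$. Choose $s_1>\sigma'$. By interpolation the $L^{\sigma'}$ average is $O(\nu^\epsilon2^{-jk})$, which proves $(iii)$.
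\end{proof}

By $(i)$ and truncation, $\dl^k\cD G$ is also defined off $\Sigma$ for bounded $G$, and $(i)$ remains valid.

\section{Square functions and Carleson measures}\label{s4}

In Sections \ref{s4}--\ref{s7} the function $\vp$ is regular. We begin with the flat case, which comes from \cite{AEN}.

\begin{lemma}\label{flat}
If $\vp=0$, then $\tn{\mu^k(\dl^k\cD G)_\mu}_2\le c(n,\Lambda)\|G\|_2$.
\end{lemma}

\begin{proof}
On $L^2(\R^{n+1},\C^{n+2})$ let $\hat A$ be the bounded multiplication operator that sends $((A\xi)_\perp,\xi_\parallel,\eta)$ to $(\xi_\perp,(A\xi)_\parallel,\eta)$, and let
\[
T=\begin{pmatrix}0&\dv_x&-\Dh\\-\nabla_x&0&0\\-H_t\Dh&0&0\end{pmatrix}\hat A .
\]
By \cite[Theorem 2.3]{AEN}, $T$ is bisectorial and has a bounded holomorphic functional calculus on the closure of its range, with constants depending on $n$ and $\Lambda$. The same is then true of $T^*$. Let $\chi^+$ be the indicator of the right half-plane and let $\psi(\zeta)=\zeta^ke^{-\zeta}\chi^+(\zeta)$. McIntosh's theorem \cite{Mc} gives $\tn{\psi(\mu T)^*h}_2\lesssim\|h\|_2$.

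For $u=\cS f$, the function $F=((A\nabla u)_\perp,\nabla_xu,H_t\Dh u)\in L^2$ satisfies $F'+TF=-(f,0,0)\delta_0(\lambda)$. By the Fourier transform in $\lambda$,
\[
F_\mu=-\operatorname{sgn}(\mu)e^{-\mu T}\chi^+(\mu T)(f,0,0).
\]
Thus $\mu^k(\nabla\dl^ku)_\mu=\pm R\psi(\mu T)(f,0,0)$ for a bounded multiplication operator $R$. By \eqref{dual2}, $\mu^k(\dl^k\cD^*G)_{-\mu}$ is, up to sign, the first component of $\psi(\mu T)^*R^*G$. This proves the estimate for $\cD^*$. Time reversal gives it for $\cD$.
\end{proof}

\begin{lemma}\label{sq2}
For every regular $\vp$ we have $\tn{\theta G}_2\lesssim\|G\|_2$.
\end{lemma}

\begin{proof}
At each $(z_0,\mu)$ we split $\cD G=\cD^\ell G+(\cD G-\cD^\ell G)$.

\emph{The hyperplanes.} For $\omega\in\C^n$ let $J_\omega\xi=(\xi_\parallel-\xi_\perp\omega,\xi_\perp)$ and $A_\omega=J_\omega^TAJ_\omega$, where the transpose involves no conjugation. There is a bounded complex neighborhood $\mathcal O$ of the closed real unit ball on which $A_\omega$ satisfies \eqref{ell} uniformly. Let $w_\omega$ be the potential $\cD$ for the matrix $A_\omega$, the graph $\lambda=0$ and the density $J_\omega^TG$. Put
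\[
\theta_\omega(z_0,\mu)^2=\fint_{Q_\mu(z_0)}\fint_{\mu/5}^{5\mu}|\mu^k\dl^kw_\omega|^2\,d\lambda\,dz .
\]
Lemma \ref{flat} gives $\tn{\theta_\omega}_2\lesssim\|G\|_2$ for each fixed $\omega\in\mathcal O$.

Inversion of operators $\E\to\E^*$ is holomorphic. Hence $\omega\mapsto\langle\dl^kw_\omega,h\rangle$ is holomorphic for every test function $h$. Apply the mean value inequality and take the supremum over normalized $h$ supported in the box above. This gives
\[
\sup_{\omega\in\R^n,\,|\omega|\le1}\theta_\omega(z_0,\mu)^2\lesssim\int_{\mathcal O}\theta_\omega(z_0,\mu)^2\,d\omega .
\]
For $\omega=\nabla_x\vp^\mu(z_0)$ a change of variables gives $\cD^\ell G(z,\lambda)=w_\omega(z,\lambda-\ell(z))$. So $\mu^k[\dl^k\cD^\ell G](z_0,\mu)\lesssim\theta_\omega(z_0,\mu)$. By Fubini's theorem, the hyperplanes contribute at most $c\|G\|_2$ to $\tn{\theta G}_2$.

\emph{The errors.} With $s<2$ as in Lemma \ref{off}, let
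\[
E(z,\mu)=\beta(z,\mu)\sup_{r\ge\mu}\Big(\fint_{Q_r(z)}|G|^s\Big)^{1/s}.
\]
By \eqref{carl} and Lemma \ref{reg}, $\tn E_2\lesssim\|M_sG\|_2\lesssim\|G\|_2$. We have $\vp-\vp^\mu=-\int_0^\mu\partial_\nu\vp^\nu d\nu$. For $\nu\le\mu$, averaging over cubes of size $\nu$ shows that
\[
\fint_{Q^j}|G\,\partial_\nu\vp^\nu|^s\lesssim\fint_{Q^{j+1}}E(\cdot,\nu)^s .
\]
By Taylor's formula, on $Q^j$,
\[
\frac{|\vp^\mu-\ell|}\mu\lesssim4^j\sup_{Q^j}\big(\mu|\nabla_x^2\vp^\mu|+\mu|\partial_t\vp^\mu|\big)\lesssim2^{(2+d/2)j}\Big(\fint_{Q^{j+1}}\beta(\cdot,\mu)^2\Big)^{1/2}.
\]
Consequently
\[
\Big(\fint_{Q^j}\Big|\frac{\vp-\ell}\mu G\Big|^s\Big)^{\frac1s}\lesssim\fint_0^\mu\Big(\fint_{Q^{j+1}}E(\cdot,\nu)^2\Big)^{\frac12}d\nu+2^{(2+d/2)j}\Big(\fint_{Q^{j+1}}E(\cdot,\mu)^2\Big)^{\frac12}.
\]
By the inequalities of Minkowski and Hardy, the $\tn\cdot_2$ norm of the right side, as a function of $(z_0,\mu)$, is $O(2^{(2+d/2)j}\tn E_2)$. Since $2+d/2<2d$, Lemma \ref{off} $(ii)$ completes the proof.
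\end{proof}

\begin{lemma}\label{para}
\textup{(a)} $\cC(\theta G)\lesssim M_2G$ pointwise, for $G\in L^2+L^\infty$.

\textup{(b)} Let $b$ be a bounded vector field and let $1<p<\infty$. The function $(z,\mu)\mapsto\theta(bP_\mu g)(z,\mu)$ has $\tn\cdot_p$ norm at most $c\|b\|_\infty\|g\|_p$.
\end{lemma}

\begin{proof}
(a) Given $Q$, apply Lemma \ref{sq2} to $G1_{4Q}$. By Lemma \ref{off} $(i)$, the rest of $G$ contributes at most $c(\mu/l(Q))^{2d}\inf_QM_2G$ on $Q\times(0,l(Q))$.

(b) We use the Coifman--Meyer splitting. Let $\|b\|_\infty=1$. By (a) and Fubini's theorem, $\theta b$ is a Carleson function, with $H^2=c\fint_{\mu/5}^{5\mu}|\nu^k(\dl^k\cD b)_\nu|^2d\nu$. Put $F=|\mu\nabla_x\Phi_\mu g|+|\mu^2\partial_t\Phi_\mu g|$. The oscillation of $P_\mu g$ on $Q^j$ is $O(2^{(d+2)j}MF(z_0,\mu))$. Since $d+2<2d$, Lemma \ref{off} $(i)$ gives
\[
\theta(bP_\mu g)(z_0,\mu)\le|P_\mu g(z_0)|\,\theta b(z_0,\mu)+cMF(z_0,\mu).
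\]
Now use \eqref{carl}, \eqref{fs} and \eqref{lp}.
\end{proof}

\begin{lemma}\label{sqp}
If $p_-<p<q_+$ and $u=\cS f$, then $\tn{\mu(\nabla u')_\mu}_p\lesssim\|f\|_p$.
\end{lemma}

\begin{proof}
Write $f=P_\mu f+2\int_0^\mu\Phi_\nu\Psi_\nu f\,d\nu/\nu$. To the first term apply Lemma \ref{para} (b). In the second, $\Phi_\nu\Psi_\nu$ is a sum of products of two operators $\cQ_\nu$. So we can apply Lemma \ref{off} $(iii)$ with $p_-<\sigma<\min(p,2)$, followed by \eqref{fs} and \eqref{lp}. The result is
\[
\tn{\mu^k[\dl^ku']}_p=\tn{\theta(fe_{n+1})}_p\lesssim\|f\|_p .
\]
Lemma \ref{conv} (b) now bounds $\tn{\mu^{k+1}(\nabla\dl^{k+1}u)_\mu}_p$. By \eqref{decay}, $(\nabla\dl^ju)_\mu=-\int_\mu^\infty(\nabla\dl^{j+1}u)_\nu\,d\nu$. Hardy's inequality at each $z$ therefore gives
\begin{equation}\label{hardy}
\tn{\mu^j(\nabla\dl^ju)_\mu}_p\le\tn{\mu^{j+1}(\nabla\dl^{j+1}u)_\mu}_p,\qquad j\ge1 .
\end{equation}
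The lemma follows by iteration.
\end{proof}

\section{Uniform $L^p$-estimates and non-tangential maximal functions}\label{s5}

In this section and the next, $p_-<p<q_+$ and $u=\cS f$. For $\delta>0$ let $v(z,\lambda)=u(z,\lambda+\delta)$. We consider $v$ only on and above $\Sigma$, and all constants are independent of $\delta$. Put $a=\mu[\nabla v']$ and $m=k+2$. Clearly $\tn{\mu(\nabla v')_\mu}_p\le\tn{\mu(\nabla u')_\mu}_p$. Lemmas \ref{sqp} and \ref{conv} thus give
\begin{equation}\label{a}
\tn a_p+\|\cA a\|_p+\sum_{j=1}^m\tn{\mu^j(\nabla\dl^jv)_\mu}_p\lesssim\|f\|_p .
\end{equation}

\begin{lemma}\label{green}
For $G\in L^2$ and $\mu>0$,
\[
\Big|\int\mu^m(\nabla\dl^mv)_\mu\cdot\bar G\,dz\Big|\lesssim\int a(z,\mu)\,\theta^*G(z,-\mu)\,dz .
\]
\end{lemma}

\begin{proof}
By scaling let $\mu=1$. Let $\chi=\chi_0(\lambda-\vp^1(z))$, where $\chi_0$ is smooth, vanishes on $(-\infty,0.4]$ and equals $1$ on $[0.6,\infty)$. The derivatives $\nabla\chi$ and $\partial_t\chi$ are bounded, and they are supported in the slab $1/3\le\lambda-\vp\le2/3$. By \eqref{cut}, \eqref{half} and \eqref{decay}, $\chi v''\in\E$. Apply \eqref{dual}, with $\cH$ and $\cH^*$ exchanged, to $U(z,\lambda)=(\chi v'')(z,\lambda+1)$. With $w=\dl^k\cD^*G$, formula \eqref{cut} bounds the left side of the lemma by a multiple of
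\[
\int_{1/3}^{2/3}\!\!\int(|v''|+|\nabla v''|)_\nu\,(|w|+|\nabla w|)_{\nu-1}\,dz\,d\nu .
\]
Average over the cubes $Q_{1/2}(z)$. Then use the Cauchy--Schwarz inequality, and Caccioppoli's inequality in $W(z,1)$ and $W(z,-1)$.
\end{proof}

\begin{lemma}\label{nt}
We have $\|(\nabla v)_0\|_p+\|\NT(\nabla v)\|_p+\|\NT(\nabla u)\|_p\lesssim\|f\|_p$.
\end{lemma}

\begin{proof}
\emph{The case $p\le2$.} By Taylor's formula,
\begin{equation}\label{taylor}
(\nabla v)_0=\sum_{j=0}^{m-1}\frac{(-r)^j}{j!}(\nabla\dl^jv)_r+\frac{(-1)^m}{(m-1)!}\int_0^r\mu^m(\nabla\dl^mv)_\mu\frac{d\mu}\mu .
\end{equation}
By \eqref{decay} the sum tends to $0$ in $L^2$ as $r\to\infty$. Hence, for $G\in L_c^\infty$,
\[
\Big|\int(\nabla v)_0\cdot\bar G\Big|\lesssim\iint a(z,\mu)\,\theta^*G(z,-\mu)\frac{dzd\mu}\mu\lesssim\|f\|_p\|G\|_{p'} .
\]
For $p=2$ the last step uses \eqref{a} and Lemma \ref{sq2}. For $p<2$ it uses \eqref{a}, \eqref{tent}, Lemma \ref{para} (a) and the boundedness of $M_2$ on $L^{p'}$.

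We next claim that, for $Q=Q_{20r}(z_0)$,
\begin{equation}\label{cotlar}
\fint_Q|(\nabla v)_r|\lesssim M((\nabla v)_0)(z_0)+M(\cA a)(z_0).
\end{equation}
By Lemma \ref{int}, the terms with $1\le j<m$ in \eqref{taylor} have mean modulus $O(\fint_{2Q}\cA a)$ on $Q$. We pair the integral in \eqref{taylor} with $G$, where $|G|\le1_Q$, and we tile $\R^{n+1}$ by translates $R$ of $Q$. Lemma \ref{green} and \eqref{tent} bound the pairing by a multiple of
\[
\sum_R\big\|\cC\big(1_{R\times(0,r)}\theta^*G(z,-\mu)\big)\big\|_\infty\int_{2R}\cA a .
\]
By Lemma \ref{para} (a) and Lemma \ref{off} $(i)$, the norm in this sum is at most $c(1+\operatorname{dist}(R,Q)/r)^{-2d}$. The sum is therefore $O(|Q|M(\cA a)(z_0))$, and \eqref{cotlar} follows.

By Lemma \ref{int}, the right side of \eqref{cotlar} dominates $\NT(\nabla v)(z_0)$. This gives the bound for $\NT(\nabla v)$. Letting $\delta\to0$ on each side of $\Sigma$ gives the bound for $\NT(\nabla u)$.

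\emph{The case $2<p<q_+$.} Fix $q\in(p,q_+)$. We use Shen's theorem \cite{Sh}, in the version for spaces of homogeneous type \cite{AM}. It states that an $L^2$-bounded sublinear operator $\mathcal T$ is bounded on $L^p$ provided that
\begin{equation}\label{shen}
\Big(\fint_Q|\mathcal Tf|^q\Big)^{1/q}\lesssim\Big(\fint_{20Q}|\mathcal Tf|^2\Big)^{1/2}
\end{equation}
whenever $f\in L_c^\infty$ vanishes on $40Q$. Take $\mathcal Tf=\NT(\nabla\cS f)$ and $r=l(Q)$.

Each Whitney average with $|\mu|\ge r$ that occurs in $\mathcal Tf$ at a point of $Q$ also occurs on a subset of $2Q$ of measure at least $c|Q|$. So it is $O(\fint_{2Q}\mathcal Tf)$. The remaining averages are bounded by a multiple of $M_2(1_{3Q}\sup_{|\nu|<2r}|(\nabla u)_\nu|)$. Since $u$ is a solution in $40Q\times\R$, Lemma \ref{int} bounds the $L^q$ average of this function over $Q$ by a multiple of
\[
\fint_{6Q}\fint_{-7r}^{7r}|(\nabla u)_\nu|\,d\nu\,dz\lesssim\fint_{20Q}\mathcal Tf .
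\]
This proves \eqref{shen}, and so $\|\NT(\nabla u)\|_p\lesssim\|f\|_p$.

Finally let $h=\sup_{\delta\le\nu\le3\delta}|(\nabla u)_\nu|$. Lemma \ref{int} at scale $\delta$ gives $\|h\|_p\lesssim\|\NT(\nabla u)\|_p$. It remains to note that $|(\nabla v)_0|\le h$ and $\NT(\nabla v)\lesssim M_2h+\NT(\nabla u)$.
\end{proof}

\section{Estimates in parabolic Sobolev spaces}\label{s6}

\begin{lemma}\label{sob}
We have $\|\D v_0\|_p\lesssim\|f\|_p$.
\end{lemma}

\begin{lemma}\label{nthalf}
We have $\|\NT(H_t\Dh(u_\mu))\|_p\lesssim\|f\|_p$.
\end{lemma}

\subsection{Proof of Lemma \ref{sob}}
Lemma \ref{nt} controls $\nabla_x(v_0)$. By \eqref{mult} it suffices to prove $|\langle\partial_tv_0,\psi\rangle|\lesssim\|f\|_p$ when $\hat\psi\in C_0^\infty(\R^{n+1}\setminus\{0\})$ and $\|\D\psi\|_{p'}=1$. We start from
\begin{equation}\label{cald}
\langle\partial_tv_0,\psi\rangle=2\int_0^\infty\langle\mu\partial_t\Phi_\mu v_0,\mu^{-1}\Psi_\mu\psi\rangle\frac{d\mu}\mu .
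\end{equation}

Fix $(z_0,\mu)$, and let $Q=Q_{\mu/2}(z_0)$ and $\lambda_0=\vp(z_0)+\mu$. Let $\alpha=\alpha(z_0,\mu)$ be the mean of $v'(\cdot,\lambda_0)$ over $Q$. On $Q$, Taylor's formula and the equation give
\begin{gather*}
v_0=v(\cdot,\lambda_0)+(\vp-\lambda_0)v'(\cdot,\lambda_0)+\int_0^{\lambda_0-\vp}\nu\,v''_\nu\,d\nu,\\
\partial_tv(\cdot,\lambda_0)=\dv_x(A\nabla v)_\parallel(\cdot,\lambda_0)+(A\nabla v')_\perp(\cdot,\lambda_0).
\end{gather*}
By Lemma \ref{int},
\[
\fint_Q\big(|v'(\cdot,\lambda_0)-\alpha|+|\nabla v(\cdot,\lambda_0)-(\nabla v)_\mu|+\mu|\nabla v'(\cdot,\lambda_0)|\big)\lesssim a(z_0,\mu).
\]
Put $F=(A\nabla v)_\parallel$. Combining the last three formulas, we find that at $z_0$
\begin{equation}\label{star}
\mu\partial_t\Phi_\mu v_0=\mu\dv_x\Phi_\mu F_\mu+\alpha\,\mu\partial_t\vp^\mu+O\Big(a+\fint_0^{2\mu}M(\nu v''_\nu)\,d\nu\Big).
\end{equation}
The last term has $\tn\cdot_p$ norm $O(\|f\|_p)$, by \eqref{a} and \eqref{fs}. So does the middle term, by \eqref{carl}, because $\mu|\partial_t\vp^\mu|\le\beta$ and $N_\ast\alpha\lesssim\NT(\nabla v)$. By \eqref{lp}, both contribute $O(\|f\|_p)$ to \eqref{cald}.

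The first term of \eqref{star} contributes
\[
\int_0^\infty\langle F_\mu,\partial_\mu P_\mu\nabla_x\psi\rangle\,d\mu=-\langle F_0,\nabla_x\psi\rangle-I_1,
\]
where
\[
I_j=\int_0^\infty\langle\mu^j(\dl^jF)_\mu,P_\mu\nabla_x\psi\rangle\frac{d\mu}\mu .
\]
Lemma \ref{nt} bounds the term with $F_0$. Integration by parts gives
\[
jI_j+I_{j+1}=-\int_0^\infty\langle\mu^j(\dl^jF)_\mu,\mu\partial_\mu P_\mu\nabla_x\psi\rangle\frac{d\mu}\mu .
\]
There are no boundary terms, since $\delta>0$ and $P_\mu\nabla_x\psi$ decays rapidly as $\mu\to\infty$. For $1\le j<m$ the right side is $O(\|f\|_p)$, by \eqref{a} and \eqref{lp}.

It remains to bound $I_m$. Apply Lemma \ref{green} with $G=A^*(P_\mu\nabla_x\psi,0)$. Then use \eqref{a}, and Lemma \ref{para} (b) for $\cH^*$ with exponent $p'$. This gives $|I_m|\lesssim\|f\|_p\|\nabla_x\psi\|_{p'}$. \qed

\subsection{Proof of Lemma \ref{nthalf}}
Put $g=u_0$ and $N=\NT(\nabla u)$. Since $\|u_\delta-g\|_2\le\delta^{1/2}\|u'\|_2$, Lemma \ref{sob} gives $\|H_t\Dh g\|_p\lesssim\|f\|_p$. Let $M^t$ be the maximal operator in $t$. It suffices to prove that
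\begin{equation}\label{pt}
\NT(H_t\Dh(u_\mu))\lesssim M(H_t\Dh g)+M^tMN .
\end{equation}
By scaling, consider a cube $Q\ni z_0$ of size $1$ and heights $1/2<\nu<3/2$. Write
\[
u_\nu=P_1g+(1-\zeta_Q)e_\nu+\zeta_Qe_\nu,\qquad e_\nu=u_\nu-P_1g .
\]
The first term accounts for $M(H_t\Dh g)(z_0)$.

For $i\in\mathbb Z$ let $R_i=Q+(0,i)$ and $N_i=\inf_{R_i}MN$. By Lemma \ref{int} and the formula $g=u_1-\int_0^1u'_\mu\,d\mu$, there are constants $c_i$ with
\[
\|u_\nu-c_i\|_{L^2(4R_i)}+\|g-c_i\|_{L^1(4R_i)}\lesssim N_i .
\]
In particular $\|e_\nu\|_{L^2(R_i)}\lesssim N_i$. The kernel of $H_t\Dh$ is $O(|t|^{-3/2})$ away from the origin. Hence
\[
\|H_t\Dh((1-\zeta_Q)e_\nu)\|_{L^2(Q)}\lesssim\sum_i(1+|i|)^{-3/2}N_i\lesssim M^tMN(z_0).
\]

Finally, $\zeta_Qe_\nu=V_\nu-\zeta_QP_1(g-c_0)$ with $V=\zeta_Q(z)\chi(\lambda)(u-c_0)$. Here $\chi$ is a cut-off function supported where $1/4<\lambda-\vp(z_Q)<2$, and equal to $1$ at the relevant heights. The smooth function $\zeta_QP_1(g-c_0)$ contributes $O(N_0)$. Fix a Meyers exponent $q>2$. By Lemma \ref{int}, \eqref{cut} and \eqref{half},
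\[
\|V\|_2+\|\nabla V\|_q+\|\Dh V\|_2\lesssim N_0 .
\]
For almost every $z$ and $h$,
\[
\int_\R|\Delta_h(V_\nu)(z)|^2d\nu\le2\int_\R|\Delta_hV(z,\lambda)|^2d\lambda+2|\Delta_h\vp(z)|^2\int_\R|V'(z,\lambda)|^2d\lambda .
\]
We use this for $|h|<1$, and the trivial bound for $|h|\ge1$. By H\"older's inequality and Lemma \ref{reg} (c),
\[
\int_\R\|\Dh(V_\nu)\|_2^2\,d\nu\lesssim\|V\|_2^2+\|\Dh V\|_2^2+\iint B_1|V'|^2\,dz\,d\lambda\lesssim N_0^2 .
\]
This proves \eqref{pt}. \qed

\section{Proof of Theorem \ref{th1}}\label{s7}

Recall that $v_0=\cS_\delta f$ with $\delta>0$ arbitrary, and that the same arguments apply below $\Sigma$. Estimate $(i)$ follows from Lemmas \ref{nt} and \ref{sob}. Estimate $(ii)$ is Lemma \ref{sqp}. Estimate $(iii)$ follows from Lemmas \ref{nt} and \ref{nthalf}. For $p=2$ we needed \eqref{rh} only for some exponents larger than $2$, and these can be chosen in terms of $n$ and $\Lambda$. \qed

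\section{Proof of Theorem \ref{th2} and Theorem \ref{th3}}\label{s8}

From now on $\vp$ is only assumed to be Lip$(1,1/2)$.

\subsection{Proof of Theorem \ref{th2} (a)}
The hypothesis is scale invariant, so we work with cubes $\tilde Q_r=Q_r\times I_r$, $r\approx1$, centered at a point of $\Sigma$. Let $\chi\in C_0^\infty(\tilde Q_5)$ equal $1$ on $\tilde Q_4$, and put $Z=\tilde Q_5\setminus\tilde Q_4$.

Suppose that $p>2$ and that $\cH U=0$ in $\tilde Q_6$. Let $G$ be bounded and supported in $Q_1$, and put $w=\cD^*G$. By \eqref{dual2} and the hypothesis, $\|w_\mu\|_{p'}\lesssim\|G\|_{p'}$ for all $\mu\ne0$. Thus $\|w\|_{L^1(\tilde Q_6)}\lesssim\|G\|_{p'}$. Since $\cH^*w=0$ near $Z$, Lemma \ref{int} gives the same bound for $w$ and $\nabla w$ in $L^2(Z)$. By \eqref{dual} and \eqref{cut},
\[
\Big|\int(\nabla U)_0\cdot\bar G\Big|=|\langle\cH(\chi U),w\rangle|\lesssim\|U\|_{L^2(\tilde Q_6)}\|G\|_{p'} .
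\]
Now let $\cH U=0$ in $\tilde Q_{16}$. Apply the last estimate to $U(z,\lambda+\nu)-c$, integrate over $|\nu|<2$, and use the Poincar\'e inequality. This gives $\|\nabla U\|_{L^p(\tilde Q_1)}\lesssim\|\nabla U\|_{L^2(\tilde Q_{16})}$. Every cube can be centered on $\Sigma$ by a translation in $\lambda$. After a covering argument we obtain the first inequality of \eqref{rh} with $q=p$. By Gehring's lemma it holds for a larger exponent, and so $p<q_+$.

Suppose that $p<2$ and that $\cH^*U=0$ in $\tilde Q_6$. Let $f$ be bounded and supported in $Q_1$, and put $u=\cS f$. The hypothesis gives $\|\nabla u\|_{L^1(\tilde Q_6)}\lesssim\|f\|_p$. The set $Z$ is connected, so Lemma \ref{int} gives the same bound for $\nabla u$ and $u-c$ in $L^2(Z)$, for some constant $c$. As $\cH^*(\chi U)$ annihilates constants,
\[
\Big|\int U_0\bar f\Big|=|\langle\cH^*(\chi U),u-c\rangle|\lesssim\|U\|_{L^2(\tilde Q_6)}\|f\|_p .
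\]
As before, this yields the second inequality of \eqref{rh} for $\cH^*$ with $s=p'$. Gehring's lemma gives $p'<p_+(\cH^*)$, that is, $p>p_-$. Since $p_-<2<q_+$, the proof is complete. \qed

\subsection{Proof of Theorem \ref{th2} (b)}
We verify the hypothesis of Lemma \ref{reg} (c). We may assume that $l(Q)=1$ and $\vp(z_Q)=0$. Let $u=\cS1_Q$, so that $\|u\|_\E\lesssim1$. Choose $\kappa\in C_0^\infty(\R)$ with $\kappa'=1$ on $[-1,1]$. Testing the equation with $\zeta_Q\kappa'$ gives
\[
|Q|=\iint\big(A\nabla u\cdot\nabla(\zeta_Q\kappa')+u'\kappa\,\partial_t\zeta_Q\big)\lesssim\|\nabla u\|_2 .
\]
Hence $\re\int_Qu_0=\re\langle\cH u,u\rangle\gtrsim1$.

Let $\rho_\epsilon$ be a standard mollifier on $\R$ of width $\epsilon$. Define $\eta\in C_0^\infty(\R)$ by $\eta'=\rho_\epsilon-\rho_{1/\epsilon}$, and put
\[
g=\int\eta(\mu)u_\mu\,d\mu,\qquad\gamma=\int\eta'(\mu)u_\mu\,d\mu .
\]
Then $\int_Q|\gamma-u_0|\lesssim\epsilon^{1/2}\|u'\|_2+\epsilon^{1/2^*}\|u\|_{2^*}$. Fix $\epsilon$ so small that $\re\int_Q\gamma\gtrsim1$. Since $\|\gamma\|_{L^2(Q)}\lesssim1$, we have $|\gamma|\ge c$ on a subset of $Q$ of measure at least $c$.

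For $z\in Q$ and $|h|<1$ we have $|\Delta_h\vp|^2\le|h|$. So, with a fixed $R$,
\[
\Delta_hg=\int\eta(\lambda-\vp(x,t+h))\,\Delta_hu\,d\lambda-\gamma\,\Delta_h\vp+O\Big(|h|\int_{-R}^R|u|\,d\lambda\Big).
\]
It follows that on $Q$
\[
|\gamma|B_1^{1/2}\lesssim\Big(\int|\Delta_hg|^2\frac{dh}{h^2}\Big)^{1/2}+\Big(\iint|\Delta_hu|^2\frac{dh}{h^2}d\lambda\Big)^{1/2}+\int_{-R}^R|u|\,d\lambda .
\]
The last two terms are bounded in $L^2(Q)$, because $\|u\|_\E\lesssim1$. By Stein's theorem \cite{St} in one variable and of order $1/2$, which is valid for $1<p<\infty$, the first term has $L^p$ norm at most $c\|\Dh g\|_p$. This is $O(1)$ by the hypothesis. By Chebyshev's inequality, $B_1\le C_0$ on a subset of $Q$ of measure at least $c/2$. \qed

\subsection{Proof of Theorem \ref{th3}}
One implication is contained in Theorem \ref{th1}. For the other we assume the square function estimate and compare the potential on the two sides of $\Sigma$.

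For $\mu>0$ let
\[
\cH_\parallel=\partial_t-\dv_xA_{\parallel\parallel}\nabla_x,\qquad\cE_\mu=(1+\mu^2\cH_\parallel)^{-1},\qquad\Theta_\mu=\mu^{-1}(1-\cE_\mu)=\mu\cE_\mu\cH_\parallel .
\]
By the parabolic Kato theorem \cite[Theorem 2.6]{AEN}, $\cH_\parallel$ is maximal accretive, its square root has domain $\{h\in L^2:\D h\in L^2\}$, and $\|\cH_\parallel^{1/2}h\|_2\approx\|\D h\|_2$. Together with McIntosh's theorem this gives
\begin{equation}\label{kato}
\tn{\Theta_\mu h}_2\approx\|\D h\|_2,\qquad\tn{\mu\cE_\mu\dv_xF}_2\lesssim\|F\|_2 .
\end{equation}
The first estimate holds for all $h\in L^2$, with both sides possibly infinite. To see this, apply it to $\cE_\epsilon h$ and let $\epsilon\to0$.

Between sets at parabolic distance $R$, the operators $\cE_\mu$ and $\mu\cE_\mu\dv_x$ have $L^2$ norm $O(e^{-cR/\mu})$, see \cite[Lemma 4.4]{AtEN}. By truncation they extend to functions whose local $L^2$ norms grow polynomially, and so does the identity $\Theta_\mu=\mu\cE_\mu\cH_\parallel$. In particular $\Theta_\mu1=0$. Put
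\[
\Gamma_\mu=\Theta_\mu\vp+\mu\cE_\mu\dv_xA_{\parallel\perp}.
\]
The same facts and \eqref{kato} give
\begin{equation}\label{gam}
\fint_{Q_\mu(z_0)}|\Gamma_\mu|^2\lesssim1,\qquad\|\cC(\mu\cE_\mu\dv_xA_{\parallel\perp})\|_\infty\lesssim1 .
\end{equation}

Fix a cube $Q$ and let $u=\cS1_{2Q}$. The hypothesis, Caccioppoli's inequality and \eqref{hardy} give $\tn{\mu(\nabla u')_\mu}_2^2\lesssim|Q|$. Note that \eqref{hardy} does not require regularity. For $\sigma\ne0$ put
\begin{gather*}
E(z,\sigma)=|\sigma|[\nabla u'](z,\sigma)+\Big(\frac1\sigma\int_0^{2\sigma}|\nu u''_\nu(z)|^2d\nu\Big)^{1/2},\\
\varepsilon(z_0,\mu)=\sum_{\sigma=\pm\mu}\ \sum_{j\ge0}2^{-j}\Big(\fint_{Q^j}E(\cdot,\sigma)^2\Big)^{1/2},
\end{gather*}
where again $Q^j=Q_{2^j\mu}(z_0)$. By Fubini's theorem, $\tn\varepsilon_2^2\lesssim|Q|$. Fix $z_0\in Q$ and $0<\mu<l(Q)$. Let $\alpha^\pm$ be the mean of $u'(\cdot,\vp(z_0)\pm\mu)$ over $Q_{\mu/2}(z_0)$.

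\emph{Step 1.} We show that, for both signs,
\begin{equation}\label{side}
\Big(\fint_{Q_\mu(z_0)}|\Theta_\mu u_0-\alpha^\pm\Gamma_\mu|^2\Big)^{1/2}\lesssim\varepsilon(z_0,\mu).
\end{equation}
Let $\sigma=\pm\mu$ and $\alpha=\alpha^\pm$. Let a tilde denote restriction to the smooth graph $\lambda=\vp^\mu(z)+\sigma$. The chain rule and the equation give
\begin{align*}
\cH_\parallel\tilde u={}&\dv_x\big((A_{\parallel\perp}-A_{\parallel\parallel}\nabla_x\vp^\mu)\widetilde{u'}\big)+\partial_t\vp^\mu\,\widetilde{u'}\\
&+(A\widetilde{\nabla u'})_\perp-\nabla_x\vp^\mu\cdot(A\widetilde{\nabla u'})_\parallel .
\end{align*}
Put $h=\tilde u-\alpha\vp^\mu$. This identity and Taylor's formula in $\lambda$ show that
\[
\cH_\parallel h=\alpha\dv_xA_{\parallel\perp}+\dv_xR_1+\mu^{-1}R_2,\qquad u_0-\alpha\vp=h-\alpha\sigma+\mu R_3,
\]
where $|R_i|\lesssim|\widetilde{u'}-\alpha|+\mu|\widetilde{\nabla u'}|+E(\cdot,\sigma)$. Therefore
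\[
\Theta_\mu u_0-\alpha\Gamma_\mu=\mu\cE_\mu\dv_xR_1+\cE_\mu R_2+(1-\cE_\mu)R_3 .
\]
Apply Lemma \ref{int} to $u'$ along chains of $O(4^j)$ overlapping boxes of size about $\mu$. For a dimensional constant $C$ this gives
\[
\fint_{Q^j}|R_i|^2\lesssim2^{Cj}\fint_{Q^{j+1}}E(\cdot,\sigma)^2 .
\]
The exponential off-diagonal decay now yields \eqref{side}.

\emph{Step 2.} We show that
\begin{equation}\label{jump}
|\alpha^+-\alpha^-|+\varepsilon(z_0,\mu)\gtrsim1 .
\end{equation}
Rescale so that $\mu=1$, and let $\tilde Q=\tilde Q_{1/2}(z_0,\vp(z_0))$. The function
\[
U(z,\lambda)=u(z,\lambda)-u(z,\lambda+1)+\alpha^+=\int_0^1\big(\alpha^+-u'(z,\lambda+\nu)\big)\,d\nu
\]
satisfies $\cH U=\delta_\Sigma$ in $\tilde Q$. We use Hardy's inequality $\int_0^2|u'_\nu-u'_1|^2d\nu\lesssim\int_0^2|\nu u''_\nu|^2d\nu$, its analogue below $\Sigma$, and Lemma \ref{int}. They give
\[
X:=\|U\|_{L^2(\tilde Q)}\lesssim|\alpha^+-\alpha^-|+\varepsilon(z_0,1).
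\]
Let $\chi\in C_0^\infty(\tilde Q)$ equal $1$ on $\frac12\tilde Q$, and put $Y=\|\nabla(\chi U)\|_2$. Then $\|(\chi U)_0\|_2^2\lesssim XY$. The energy inequality thus gives $Y^2\lesssim X^2+(XY)^{1/2}$, and so $Y\lesssim X+X^{1/3}$. On the other hand, testing the equation with $\chi^2$ gives $1\lesssim X+Y$. Hence $X\gtrsim1$, which proves \eqref{jump}.

\emph{Step 3.} The trace $u_0$ is the same from both sides. Subtract the two estimates \eqref{side}, and use \eqref{jump} and \eqref{gam}. We obtain
\[
\Big(\fint_{Q_\mu(z_0)}|\Gamma_\mu|^2\Big)^{1/2}\lesssim\big(|\alpha^+-\alpha^-|+\varepsilon(z_0,\mu)\big)\Big(\fint_{Q_\mu(z_0)}|\Gamma_\mu|^2\Big)^{1/2}\lesssim\varepsilon(z_0,\mu).
\]
As $Q$ was arbitrary, $\|\cC\Gamma\|_\infty\lesssim1$. By \eqref{gam}, also $\|\cC(\Theta_\mu\vp)\|_\infty\lesssim1$.

It remains to verify the condition in Lemma \ref{reg} (a). We may assume that $l(Q)=1$ and $\vp(z_Q)=0$. Put $h=\zeta_Q\vp$. By \eqref{kato} it suffices to show that $\tn{\Theta_\mu h}_2\lesssim1$. For $\mu\ge1$ we have $\|\Theta_\mu h\|_2\lesssim\mu^{-1}$. For $\mu<1$, the $L^2$ norm of $\Theta_\mu h$ outside $4Q$ is $O(\mu^{-1}e^{-c/\mu})$. For $z_0\in5Q$ write
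\[
h=\zeta_Q(z_0)\vp+\vp(z_0)\zeta_Q+(\zeta_Q-\zeta_Q(z_0))(\vp-\vp(z_0))-h(z_0).
\]
The third term is $O(\|z-z_0\|^2)$. Hence
\[
\fint_{Q_\mu(z_0)}|\Theta_\mu h|^2\lesssim\fint_{Q_\mu(z_0)}\big(|\Theta_\mu\vp|^2+|\Theta_\mu\zeta_Q|^2\big)+\mu^2 .
\]
Integrate over $5Q\times(0,1)$ against $dz_0\,d\mu/\mu$. The result is $O(1)$, by the Carleson bound for $\Theta_\mu\vp$ and by \eqref{kato} applied to $\zeta_Q$. Thus $\vp$ is regular. \qed

\end{document}
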